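# Exact thermal laws for the effective $U_A(1)$ anomaly couplings of all topological sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective $U_A(1)$ anomaly couplings of the $N_f=3$ meson model without truncating in the topological charge $Q$ or in the chiral invariants. The local potential flow is obtained in closed form. Along every regular solution the anomaly keeps its sign, and the $|Q|=1$ sector exceeds each higher one. For small light quark mass we then go beyond the local potential approximation. At low temperature the relative change of the anomaly coupling is $3(1-M_N^2/M_a^2)I_T/F^2$, where $I_T$ is the thermal pion tadpole and $M_N$, $M_a$ are the nonstrange $\eta$ and $a_0$ curvature masses. This explains the thermal strengthening seen numerically and fixes its size. Below $T_c$, in the chiral limit, the sector couplings $V_Q$ have a power-law tail with a calculable amplitude. At an $O(4)$ critical point all sectors with $|Q|\ge2$ are of the same order, with universal ratios $V_{Q+1}/V_Q=(Q-q)/(Q+1+q)$, $q=1.6533(5)$. There the sectors $|Q|\ge3$ supply 28% of the anomaly coupling beyond $|Q|=1$.

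## I. Introduction

In mesonic models of QCD the axial anomaly enters through the Kobayashi–Maskawa–'t Hooft (KMT) determinant [1]. Configurations of topological charge $Q$ generate its $|Q|$th power [2]. How these interactions depend on the temperature is still debated; see [3] for a review.

Functional renormalization group (FRG) studies have found that mesonic fluctuations make the KMT coupling grow as the condensate melts [4,5], by about 10% in [5]. Fejős and Patkós extended this analysis to higher sectors [6]. They derived flow equations to first order in one chiral invariant, dropped another, and solved the equations numerically for $|Q|=1,2$. The strengthening persisted, and the term quadratic in the determinant supplied about 10% of the coupling below $T_c$. The weight of the remaining sectors was left open.

Later work has found a similar enhancement in two-color QCD [7] and has examined how the $|Q|=2$ term affects the order of the transition [8,9]. Fractional powers of the determinant have also been postulated below $T_c$ [10]. To our knowledge, neither the law behind the strengthening nor the couplings for general $Q$ have been derived.

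Our goal is to obtain both. The results are of two kinds. Within the local potential approximation (LPA), we remove the truncations of [6] and prove two inequalities that hold at every temperature. For the exact effective potential, we derive laws that become exact as the light quark mass goes to zero at fixed strange mass. These use the pion effective theory below $T_c$ and $O(4)$ scaling near $T_c$.

Several ingredients are known. Mass matrices of $U(N)\times U(N)$ models in diagonal backgrounds appear in [11]. The mixing of chiral partners by thermal pions goes back to [12]. Our Goldstone expansion is that of [13,14], and the thermal $\eta$ and $a_0$ susceptibilities were computed in $U(3)$ chiral perturbation theory in [15]. The phase coexistence used in Sec. IV B is Dashen's phenomenon [16]. Stout has related phase transitions to power-law tails in the instanton expansion of the vacuum energy [17]. Here the object of study is instead the effective potential at fixed meson field.

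Section II defines the couplings, and Sec. III treats the untruncated flow. Section IV contains the results for the exact potential, and Sec. V is a summary. The mass matrix is computed in the Appendix.

## II. Model setup

The field is $M=(s_i+i\pi_i)T_i$, with $\mathrm{Tr}\,T_iT_j=\delta_{ij}/2$. We exclude the explicit breaking terms from the effective potential $V$. It is then a symmetric function of the eigenvalues $r_1,r_2,r_3$ of $M^\dagger M$, and a function of

$$\Delta=\det M+\det M^\dagger=2D\cos\theta,\qquad D=|\det M|. \tag{1}$$

A $U_A(1)$ rotation shifts $\theta$ and leaves the $r_i$ fixed. We define the sector couplings $V_Q$ and the effective anomaly coupling $\mathcal A$ by

$$V=\sum_{Q\ge0}V_Q(r_i)\cos Q\theta,\qquad \mathcal A=\frac{\partial V}{\partial\Delta}\Big|_{r_i}. \tag{2}$$

Thus $V_Q$ collects all operators with the axial charge of $(\det M)^{\pm Q}$. At $\theta=0$,

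$$\mathcal A\Delta=-\partial_\theta^2V=\sum_QQ^2V_Q. \tag{3}$$

For comparison, the ansatz solved in [6] is

$$V=U(\rho)+C(\rho)\tau+A(\rho)\Delta+B(\rho)\Delta^2, \tag{4}$$

with $\rho=\sum r_i$ and $\tau=\sum(r_i-\rho/3)^2$. It gives $\mathcal A=A+2B\Delta$, the combination that enters the meson masses. It also gives $V_1=2AD$, $V_2=2BD^2$ and $V_Q=0$ for $Q\geq3$. Half of $B\Delta^2$ is $U_A(1)$ symmetric, so a share $B\Delta/(A+B\Delta)=10\%$ corresponds to $V_2/V_1=1/18$.

Let $h$ and $h_s$ be the nonstrange and strange explicit breaking fields. The ground state is $M=\mathrm{diag}(v/2,v/2,v_s/\sqrt2)$, with $\Delta=v^2v_s/(2\sqrt2)$. We denote the nonstrange isosinglet fields by $\sigma,\eta$ and the strange ones by $\sigma_s,\eta_s$. The $V_Q$ of the ground state are the Fourier coefficients of $V$ on the orbit

$$\sigma=v\cos\frac\theta2,\qquad\eta=v\sin\frac\theta2,\qquad\sigma_s=v_s,\qquad\eta_s=0. \tag{5}$$

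Small $\eta$ and $\eta_s$ change the moduli $v$, $v_s$ by $\eta^2/2v$, $\eta_s^2/2v_s$, and the phase by $2\eta/v+\eta_s/v_s$. Therefore

$$\delta V=\frac{h}{2v}\eta^2+\frac{h_s}{2v_s}\eta_s^2-\frac{\mathcal A\Delta}{2}\Big(\frac{2\eta}{v}+\frac{\eta_s}{v_s}\Big)^2. \tag{6}$$

With $M_N^2=\partial^2V/\partial\eta^2$, this gives the exact relation

$$\mathcal A=-\frac{M_N^2-h/v}{\sqrt2\,v_s}. \tag{7}$$

Let $M_a$ be the curvature mass of the $a_0$. The thermal behavior will be governed by

$$\kappa=1-\frac{M_N^2}{M_a^2}. \tag{8}$$

In the ansatz (4), $\kappa=Cv^2/M_a^2$.

The light fields form two $O(4)$ vectors, $\boldsymbol\phi=(\sigma,\vec\pi)$ and $\boldsymbol\psi=(\eta,-\vec a_0)$. We couple them to sources $\mathbf h$ and $\mathbf j$, and couple $\sigma_s,\eta_s$ to $h_s,j_s$. The pressure $W$ is convex in the sources. It is invariant under $O(4)$ and under $(\mathbf j,j_s)\to-(\mathbf j,j_s)$. By isospin symmetry, only the zeroth components $h,j$ are needed on the orbit (5), where the exact potential is

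$$V=\sup_{h,j,h_s,j_s}\,[\,h\sigma+j\eta+h_sv_s-W\,]. \tag{9}$$

We write $\chi_\eta=\partial_j^2W$, $\chi_m=\partial_j\partial_{j_s}W$ and $\chi_s=\partial_{j_s}^2W$, and denote the $a_0$ susceptibility by $\chi_a$. Inverting the susceptibility matrix gives

$$M_N^{-2}=\chi_\eta-\chi_m^2/\chi_s,\qquad M_a^{-2}=\chi_a. \tag{10}$$

## III. RG flows

In the LPA with the spatial Litim regulator, the flow equation [18] is

$$\partial_kV=\frac{Tk^4}{6\pi^2}\sum_n\mathrm{Tr}\,(z_n+V'')^{-1},\qquad z_n=k^2+(2\pi nT)^2. \tag{11}$$

The $18\times18$ matrix $V''$ can be brought to block form in an arbitrary background (see the Appendix). The result is

$$\partial_kV=\frac{Tk^4}{6\pi^2}\sum_n\Big[\sum_{i<j}\frac{4(z_n+E_{ij})}{(z_n+E_{ij})^2-C_{ij}^2r_ir_j-\mathcal A^2r_l+C_{ij}\mathcal A\Delta}+\mathrm{Tr}\,(z_n+\mathcal H)^{-1}\Big]. \tag{12}$$

Here $l$ is the index different from $i$ and $j$, $\mathcal H$ is the $6\times6$ matrix (A3), and

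$$E_{ij}=\frac{r_i\partial_iV-r_j\partial_jV}{r_i-r_j},\qquad C_{ij}=\frac{\partial_iV-\partial_jV}{r_i-r_j}, \tag{13}$$

with $\partial_i=\partial/\partial r_i$ at fixed $\Delta$. Equation (12) contains every sector and every chiral invariant.

Call a solution on $k_0\le k\le\Lambda$, $k_0>0$, *regular* if it is smooth, its gradient grows at most polynomially, and $k^2+V''$ is bounded below by a positive constant. The last condition keeps the flow away from its pole.

We now show the following. *If a regular solution has $\mathcal A<0$ for all $M$ at $k=\Lambda$, then at every scale and temperature*

$$\mathcal A<0\ \ \text{for all }M,\qquad\quad |V_Q|<-V_1\ \ \text{for }Q\ge2,\ D\ne0. \tag{14}$$

Let $P=\mathrm{Im}\det M$ and $w=\partial_\theta V=-2\mathcal AP$. The map $M\to e^{i\alpha}M$ is an orthogonal transformation of the 18 fields, so $V(e^{i\alpha}M)$ also solves (11). Differentiating in $\alpha$ and setting $s=\Lambda-k$ gives

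$$\partial_sw=Lw,\qquad L=\mathcal G_{ab}\partial_a\partial_b,\qquad\mathcal G=\frac{Tk^4}{6\pi^2}\sum_n(z_n+V'')^{-2}. \tag{15}$$

The matrix $\mathcal G$ is positive definite and bounded.

Consider the region $P>0$. There $w$ is positive at $s=0$, and it vanishes on the boundary for all $s$. Take $g=e^{Ks}(1+\rho)^N$, with $N$ so large that $w/g\to0$ at infinity and $K$ so large that $\partial_sg>Lg$. For $\delta>0$, the function $w+\delta g$ cannot develop a first zero. Such a zero would be an interior minimum at which $(\partial_s-L)(w+\delta g)\le0$. Letting $\delta\to0$ gives $w\ge0$.

To obtain strict negativity of $\mathcal A$, also where $P=0$, we need a lower barrier. A smooth invariant of a compact group is a smooth function of its polynomial generators [19], here $\rho,\tau,\Delta,P$. Hence every smooth parity-odd invariant is $P$ times a smooth function. This applies to $w$, $LP$ and $\mathcal G_{ab}\partial_aP\,\partial_b\rho$. On the ball $\rho\le R$ it follows that

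$$L[(R-\rho)^2P]=P\,[\,2\mathcal G_{ab}\partial_a\rho\,\partial_b\rho+O(R-\rho)\,].$$

The bracket is positive near $\rho=R$ and bounded elsewhere. For large $K$, the function $u=\delta e^{-Ks}(R-\rho)^2P$ therefore satisfies $\partial_su\le Lu$ on $\{P>0,\ \rho<R\}$. It vanishes on the boundary of this set, and for small $\delta$ it lies below $w$ at $s=0$. The maximum principle gives $w\ge u$. By parity and continuity, $-2\mathcal A\ge\delta e^{-Ks}(R-\rho)^2$ on the whole ball. Since $R$ is arbitrary, $\mathcal A<0$ everywhere.

For the second inequality we use Rogosinski's argument [20]. We have

$$-QV_Q=\frac2\pi\int_0^\pi w\sin Q\theta\,d\theta.$$

On $(0,\pi)$, $w>0$ and $|\sin Q\theta|<Q\sin\theta$ for $Q\geq2$. This completes the proof of (14).

Mesonic fluctuations thus cannot remove the anomaly at any $k>0$. They also cannot make a higher sector dominant, as in the scenarios of [8,9], if the flow starts from a KMT term. A quark loop with a $U_A(1)$ symmetric Yukawa coupling drops out of (15), so the same holds in the quark-meson model.

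Regularity does restrict the initial data. For $V_\Lambda=m_0^2\rho+\lambda_1\rho^2+\lambda_2\tau+a\Delta$ it requires $\lambda_1>\lambda_2/3$, since otherwise $V_\Lambda''$ is unbounded below at $M\propto\mathrm{diag}(0,0,1)$. The parameters of [6], whose flow only probes the neighborhood of $\tau=0$, would have to be refitted for use in (12). The next section does not depend on the LPA or on this condition.

## IV. Results

### A. Strengthening of the anomaly

Let $T_c$ be the transition temperature at $h=0$. Below $T_c$ we assume, as usual, that $O(4)$ breaks to $O(3)$ and that the pions are the only massless modes. Integrating out all other modes leaves the direction $\mathbf n$ of the condensate, with $\mathbf n^2=1$.

We count derivatives, $\mathbf j$ and $j_s$ as $O(\epsilon)$, and $\mathbf h$ as $O(\epsilon^2)$. The symmetries of Sec. II then allow, at leading order,

$$\mathcal L=\frac{F^2}2(\partial\mathbf n)^2-v_0\,\mathbf h\cdot\mathbf n-\frac{\chi_a}2\mathbf j^2-\frac b2(\mathbf j\cdot\mathbf n)^2-\chi_mj_s\,\mathbf j\cdot\mathbf n-\frac{\chi_s}2j_s^2. \tag{16}$$

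Here $b=\chi_\eta-\chi_a$, and all coefficients take their $h\to0$ values. They already contain every topological sector.

Expanding about $\mathbf n=(1,\vec0)$ gives three pions of mass $m$. At one loop,

$$W=W_0+v_0h+\frac{\chi_\eta}2j^2+\chi_mjj_s+\frac{\chi_s}2j_s^2-3f(m^2),\qquad m^2=\frac{v_0h+bj^2+\chi_mjj_s}{F^2}. \tag{17}$$

The function $f$ is the free energy of one boson, and $I=2f'$ is its tadpole. Differentiating at $j=j_s=0$, the loop produces the shifts

$$\delta\ln v=-\frac{3I}{2F^2},\qquad\delta\chi_\eta=-\frac{3I}{F^2}\,b,\qquad\delta\chi_m=-\frac{3I}{2F^2}\,\chi_m,\qquad\delta\chi_s=0. \tag{18}$$

Inserting these into (10),

$$\delta M_N^{-2}=-\frac{3I}{F^2}\Big(b-\frac{\chi_m^2}{\chi_s}\Big)=-\frac{3I}{F^2}\big(M_N^{-2}-M_a^{-2}\big).$$

The loop changes $h/v$ and $v_s=\partial W/\partial h_s$ only at order $m^2I$, because $h/v$ and $\partial m^2/\partial h_s$ are both $O(m^2)$. Equation (7) then yields

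$$\delta\ln|\mathcal A|=3\kappa\frac I{F^2}=-2\kappa\,\delta\ln v. \tag{19}$$

We apply this in two regimes. First let $T$ and $m$ both be $O(\epsilon)$, with vacuum coefficients in (16). The counterterms and the vacuum part of $I$ do not depend on $T$. Up to logarithms in the remainder,

$$\boxed{\frac{\mathcal A(T)}{\mathcal A(0)}=1+3\Big(1-\frac{M_N^2}{M_a^2}\Big)\frac{I_T}{F^2}+O(\epsilon^4)},\qquad I_T=\frac{mT}{2\pi^2}\sum_{n\geq1}\frac{K_1(nm/T)}n. \tag{20}$$

For $m=0$, $I_T=T^2/12$. The anomaly strengthens at this order if and only if the $a_0$ is heavier than the nonstrange $\eta$. The reason is that thermal pions rotate the $\eta$ partly into the $a_0$.

For an estimate, identify the curvature masses with the physical ones and take an $\eta$–$\eta'$ mixing angle of $41^\circ$. Then $M_N\simeq0.75$ GeV, $M_a\simeq0.98$ GeV and $\kappa\simeq0.41$. With $F=92$ MeV and $m=138$ MeV, Eq. (20) gives a growth of 4% at $T=100$ MeV. Extrapolated to 150 MeV it gives 12%, close to the numerical finding of [5].

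Second, fix any $0<T<T_c$ and let $h\to0$. Then (16) is the theory of the static modes, with coefficients that depend on $T$. In it $f=-Tm^3/12\pi$ and $I=-Tm/4\pi$, while all other corrections are $O(m^2)$ up to logarithms. Varying $h$ at fixed $T$ and $h_s$, we obtain

$$\lim_{h\to0}\frac{d\ln|\mathcal A|}{d\ln v}=-2\kappa(T). \tag{21}$$

The dependence of the coupling on the condensate was found numerically in [4–6]. Equation (21) fixes its slope in the chiral limit, at every temperature of the broken phase.

### B. Higher sectors below $T_c$

Take $0<T<T_c$ and the orbit (5) through the chiral limit ground state, $v=v_0$. We assume $b>0$, which by (10) follows from $\kappa>0$.

Put $H=v_0h+\chi_mjj_s$. The potential in (16) is minimized by $\mathbf n=(\mathrm{sgn}\,H,\vec0)$. Two phases therefore coexist at $H=0$, and

$$W=W_0+|H|+\frac{\chi_\eta}2j^2+\frac{\chi_s}2j_s^2+\frac T{4\pi}\Big(\frac{|H|+bj^2}{F^2}\Big)^{3/2}+O(\epsilon^4\ln\epsilon). \tag{22}$$

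We evaluate (9) for small $\theta$, using $h\sigma=(H-\chi_mjj_s)\sigma/v_0$.

- At $H=0^\pm$, $\partial W/\partial H=\pm[1+3T\sqrt b\,|j|/8\pi F^3+\dots]$. Since $|\sigma|/v_0\le1$, the supremum over $H$ is attained on the coexistence surface $H=0$.
- The supremum over $j_s$ replaces $\chi_\eta$ by $\chi_\eta-\chi_m^2\sigma^2/(\chi_sv_0^2)=M_N^{-2}+O(\theta^2)$.
- Holding $\sigma_s$ fixed shifts $h_s$ by $O(\theta^2)$, which changes $V$ by $O(\theta^4)$.

The remaining supremum lies at $j=M_N^2\eta+O(\theta^2)$, and gives

$$V(\theta)-V(0)=\frac12M_N^2\eta^2-\frac T{4\pi}\Big(\frac{\sqrt b\,M_N^2|\eta|}F\Big)^3+O(\theta^4\ln|\theta|). \tag{23}$$

The third derivative of $V$ jumps at $\theta=0$. Hence $\sum_QQ^3|V_Q|=\infty$, and the sector couplings cannot decay exponentially.

A singular term $|\theta|^3$ contributes $12/(\pi Q^4)$ to the cosine coefficients at large $Q$. Since $\eta\simeq v\theta/2$, the point $\theta=0$ produces the tail

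$$V_Q\simeq-\frac{3T}{8\pi^2}\Big(\frac{vM_N^2}{F}\Big)^3\,\frac{(\chi_\eta-\chi_a)^{3/2}}{Q^4}. \tag{24}$$

Any further singular point on the orbit would add terms that oscillate in $Q$. No polynomial in $\Delta$ reproduces (23). The singularity comes from the softest pions, so it is absent from a flow stopped at $k=100$ MeV as in [6].

### C. All sectors at the critical point

We now assume the standard scenario in which the anomaly survives at $T_c$ and the transition at $h=0$ belongs to the $O(4)$ class [21]. Then $\boldsymbol\phi$ is the only critical field.

According to scaling theory [22], $W=W_{\rm reg}+W_{\rm sing}$. The first term is analytic in the sources, and for any $\ell>0$ the second obeys

$$W_{\rm sing}(u_t,u_h,u_2)=\ell^{-3}\,W_{\rm sing}(\ell^{Y_t}u_t,\ \ell^{Y_h}u_h,\ \ell^{Y_2}u_2). \tag{25}$$

The scaling fields $u_t$, $u_h$, $u_2$ are analytic in the sources and carry $O(4)$ spin 0, 1 and 2. We use the Monte Carlo values of [23]:

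$$1/Y_t=\nu=0.750(2),\qquad Y_h=2.482,\qquad Y_2=1.8145(5).$$

Let $t=T/T_c-1$, and let $\delta h_s$ be the deviation of $h_s$ from its physical value. Symmetry fixes the leading terms,

$$u_t=t+c_1\delta h_s+O(j^2),\qquad u_h^a=h^a+c_2j_sj^a,\qquad u_2^{ab}=c_3\big(j^aj^b-\tfrac14\delta^{ab}\mathbf j^2\big). \tag{26}$$

The part of $W_{\rm reg}$ quadratic in $j$ and $j_s$ is $\frac12\chi_cj^2+\frac12\chi_sj_s^2$, where $\chi_c$ is the common value of $\chi_\eta$ and $\chi_a$ at $T_c$.

The key observation is that an axial rotation of the condensate acts on the critical field as a quadratic anisotropy. We take $c_3\ne0$, which is the generic case. It holds already at tree level, since $C\tau$ contains $-\frac C2(\boldsymbol\phi\cdot\boldsymbol\psi)^2$.

We let $v\to0$ with $|t|\le\text{const}\times v^{1/\beta}$, where $\beta=\nu(3-Y_h)\simeq0.39$. This covers $T\to T_c^-$ at $h=0$, the limit $h\to0$ at $T_c$, and the pseudocritical line.

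On the orbit, $j=O(v)$ and hence $u_2=O(v^2)$. We choose $\ell=v^{-2/Y_2}$, so that $W_{\rm sing}$ is of order $v^p$, with

$$p=2q=6/Y_2\simeq3.307.$$

The spin-3 and spin-4 scaling fields are at most $O(v^4)$. Their dimensions are 1.02 and 0.13 [23], so they vanish after rescaling. We eliminate the sources in (9) one at a time.

1. *The source $j_s$.* Writing $h=u_h-c_2j_sj$ gives the terms $-c_2j_sj\sigma-\frac12\chi_sj_s^2$. Hence $j_s=O(v^2)$, and its contribution is $O(v^4)$.

2. *The source $h_s$.* It must compensate the change of $\sigma_s$ along the orbit. The largest part of that change is $c_1\partial W_{\rm sing}/\partial u_t=O(v^p\ell^{Y_t})=O(v^{1.84})$, so $\delta h_s$ is of this order. The rescaled field $\ell^{Y_t}u_t=O(v^{0.37})$ then tends to zero, and the regular contribution is $O(v^{3.67})$. Both are negligible because $2Y_t<3$.

3. *The source $u_h$.* With $\hat u=\ell^{Y_h}u_h$, we have $u_h\sigma=v^p\hat u\hat\sigma$, where $\hat\sigma=\sigma\ell^{3-Y_h}=O(v^{0.43})$ tends to zero. The rescaled $W_{\rm sing}$ is even and convex in $\hat u$, and grows as $|\hat u|^{3/Y_h}$, faster than linearly. The supremum therefore tends to its value at $\hat u=0$. This holds whether or not the anisotropy orders the system.

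4. *The source $j$.* By (25), the remaining singular term is $W_{\rm sing}(0,0,u_2)=c'|j|^p$. The pressure is convex in a source for the spin-2 operator. Its second derivative in that source diverges, since $2Y_2>3$, and is dominated by this term. Hence $c'>0$. The supremum lies at $j=\eta/\chi_c+O(v^{p-1})$.

The rescaled arguments stay bounded along the orbit, so these limits are uniform in $\theta$. With $c=c'\chi_c^{-p}>0$, we find

$$V(\theta)-V(0)=\frac{v^2}{2\chi_c}\sin^2\frac\theta2-c\,v^p\Big|\sin\frac\theta2\Big|^p+o(v^p). \tag{27}$$

The first term is pure $Q=1$. The second has the cosine coefficients

$$s_Q=\frac1\pi\int_{-\pi}^\pi\Big|\sin\frac\theta2\Big|^p\cos Q\theta\,d\theta=\frac{(-1)^Q\,2^{1-p}\,\Gamma(1+p)}{\Gamma(1+q+Q)\,\Gamma(1+q-Q)}. \tag{28}$$

Since $1<q<2$, we have $s_1<0$ and $s_Q>0$ for $Q\ge2$. Therefore

$$V_1=-\frac{v^2}{4\chi_c}-cs_1v^p+o(v^p),\qquad V_Q=-cs_Qv^p+o(v^p)\quad(Q\ge2).$$

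All sectors are negative, in agreement with the signs of $A$ and $B$ found in [6]. The unknown amplitude $c$ cancels in ratios, so for every $Q\geq2$

$$\boxed{\frac{V_{Q+1}}{V_Q}\to\frac{Q-q}{Q+1+q},\qquad q=\frac3{Y_2}=1.6533(5).} \tag{29}$$

Numerically,

$$V_2:V_3:V_4:V_5=1:0.0745:0.0177:0.0063.$$

Relative to the first sector, every higher one vanishes with the same power,

$$V_Q/V_1\propto v^{p-2}=v^{1.307}. \tag{30}$$

This is $(T_c-T)^{0.51}$ at $h=0$, and $h^{0.27}$ at $T_c$. The noninteger power is generated by critical fluctuations and does not require the fractional charges of [10].

The situation is different at fixed $T>T_c$ and $h\to0$. There $V$ is analytic in $\sigma\pm i\eta=ve^{\pm i\theta/2}$, so $V_Q=O(v^{2Q})$. Ordering the sectors by powers of $\Delta$ is thus justified in the symmetric phase, but fails at the transition.

It remains to find $\mathcal A$ itself near $T_c$. We differentiate (25) and (26) at $j=j_s=0$. The leading correction to $\chi_\eta$ is proportional to $\partial W_{\rm sing}/\partial u_2$, which is of order $v^{(3-Y_2)/(3-Y_h)}=v^{2.29}$. The quantities $t$, $h/v$ and the shift of $v_s$ are smaller still. In contrast, $\chi_m$ is of order $v$. Inverting the matrix in (6) gives, to leading order,

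$$\frac{\chi_m^2}{\chi_s}=\chi_c\,\frac{|\mathcal A|\Delta}{h_sv_s}.$$

Equations (7) and (10) now yield, with $\mathcal A_c$ the value at the critical point,

$$\frac{\mathcal A}{\mathcal A_c}=1+\frac{|\mathcal A_c|\,v^2}{2\sqrt2\,h_s}+O(v^{2.29}). \tag{31}$$

This has two consequences. First, in the chiral limit the strengthening cannot continue monotonically up to $T_c$, because $|\mathcal A|$ approaches its critical value from above. The window in which this happens may be narrow, since the two exponents in (31) are close.

Second, (7) and (31) give $\mathcal A\Delta=-v^2/4\chi_c+O(v^4)$. The part of the sum (3) that lies beyond $|Q|=1$ is therefore $\mathcal A\Delta-V_1=cs_1v^p+o(v^p)$. The share of $|Q|=2$ in it is universal:

$$\frac{4V_2}{\mathcal A\Delta-V_1}\to-\frac{4s_2}{s_1}=\frac{4(q-1)}{q+2}=0.715. \tag{32}$$

The sectors $|Q|\ge3$, which the ansatz (4) omits, supply the remaining 28%.

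## V. Summary

We have determined the behavior of the anomaly couplings of the three-flavor meson model without truncating in the topological charge. The closed flow equation (12) extends those of [6] to all chiral invariants. Along its regular solutions the anomaly keeps its sign, and $|Q|=1$ remains the largest sector.

For the exact potential, the thermal strengthening follows from the low-temperature law (20) and the slope relation (21). Both are controlled by the mass splitting between the $a_0$ and the nonstrange $\eta$. The higher sectors have the power-law tail (24) below $T_c$ and the universal spectrum (29) at $T_c$, and they are suppressed as $v^{2Q}$ above $T_c$.

The results of Sec. IV are asymptotic in the light quark mass, and those of Sec. IV C assume an $O(4)$ transition. Corrections to (29) vanish slowly, as $v^{0.37}$, and may be sizable at the physical point. We have not computed the nonuniversal ratio $V_2/V_1$ there. A numerical solution of (12) would provide it within the LPA.

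## Appendix: Flow equations

Chiral transformations bring any background to the form $M=e^{i\theta/3}\,\mathrm{diag}(x_1,x_2,x_3)$, with $x_i=\sqrt{r_i}$. We write the fluctuation as $e^{i\theta/3}X$. The residual diagonal symmetry decouples each pair $(X_{ij},X_{ji})$ from the other pairs and from the diagonal entries.

*Off-diagonal modes.* Let $X_{ij}=\alpha$ and $X_{ji}=\gamma$. To second order,

$$\delta(r_i+r_j)=|\alpha|^2+|\gamma|^2,\qquad\delta(r_ir_j)=-2x_ix_j\,\mathrm{Re}(\alpha\gamma),\qquad\delta\Delta=-2x_l\,\mathrm{Re}(e^{i\theta}\alpha\gamma).$$

The derivatives of $V$ with respect to $r_i+r_j$ and $r_ir_j$ are $E_{ij}$ and $-C_{ij}$. Hence

$$\delta V=E_{ij}(|\alpha|^2+|\gamma|^2)+2\,\mathrm{Re}(\zeta\alpha\gamma),\qquad\zeta=C_{ij}x_ix_j-\mathcal Ax_le^{i\theta}. \tag{A1}$$

The eigenvalues of $V''$ in this block are $E_{ij}\pm|\zeta|$, each occurring twice. Since $|\zeta|^2=C_{ij}^2r_ir_j+\mathcal A^2r_l-C_{ij}\mathcal A\Delta$, they give the first term of (12).

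*Diagonal modes.* Let $X_{ii}=(\xi_i+i\omega_i)/\sqrt2$. Define $d_i=D/x_i$, and let $K_{ij}=x_l$ for $i\ne j$ and $K_{ii}=0$. To second order,

$$\begin{aligned}\delta r_i&=\sqrt2\,x_i\xi_i+\tfrac12(\xi_i^2+\omega_i^2),\\ \delta\Delta&=\sqrt2\,d\cdot(\xi\cos\theta-\omega\sin\theta)+\tfrac12(\xi^TK\xi-\omega^TK\omega)\cos\theta-\xi^TK\omega\,\sin\theta.\end{aligned} \tag{A2}$$

Introduce the six-component vectors $g_i=\sqrt2\,x_i(e_i,0)$ and $g_\Delta=\sqrt2\,(d\cos\theta,-d\sin\theta)$, where $e_i$ are the unit vectors. With $S=\mathrm{diag}(\partial_iV)$, the chain rule gives

$$\mathcal H=\begin{pmatrix}S+\mathcal AK\cos\theta&-\mathcal AK\sin\theta\\-\mathcal AK\sin\theta&S-\mathcal AK\cos\theta\end{pmatrix}+\sum_{\mu,\mu'\in\{1,2,3,\Delta\}}(\partial_\mu\partial_{\mu'}V)\,g_\mu g_{\mu'}^T. \tag{A3}$$

As a check, take $V=U(\rho,\Delta)+C(\rho)\tau$ at $r_i=\rho/3$, so that $C_{ij}=2C$ and $E_{ij}=U_\rho+2\rho C/3$. The denominator in (12) becomes

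$$(z_n+U_\rho)^2+\tfrac43\rho C(z_n+U_\rho)-\tfrac13\rho U_\Delta^2+2\Delta CU_\Delta.$$

The two traceless directions of (A3) give the same factor, so it occurs eight times in $\det(z_n+V'')$. Together with the singlet block of (A3), this reproduces the flow equation for $U(\rho,\Delta)$ in [6].
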